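# A short proof that an unstable dp-finite field has a unique definable V-topology

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

Fields may carry extra structure. Ring and field topologies are Hausdorff and non-discrete. A *dilate* of $X$ is a set $aX$ with $a\ne0$, and $X$ is *bounded* if every neighbourhood of $0$ contains a dilate of $X$. A *V-topology* on $K$ is a field topology in which $(K\setminus U)^{-1}$ is bounded for every neighbourhood $U$ of $0$.

A topology is *definable* if it has a uniformly definable basis of open sets. This holds if the dilates of one definable set form a neighbourhood basis at $0$: take the affine images of its interior.

**Theorem.** *Let $K$ be an unstable field of finite dp-rank $n$.*

**(a)** *The sets $X-X$, for $X\subseteq K$ definable of dp-rank $n$, form a neighbourhood basis at $0$ for a field topology, the canonical topology. This topology is definable.*

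**(b)** *$K$ has exactly one definable V-topology.*

### Previous results

The main theorem of the source paper [IV, Theorem 1.5] is the case $n=2$, $\operatorname{char}K=0$. Its proof analyses 2-inflators and builds on [I–III].

Johnson later proved the theorem for all finite ranks [V, VI]; see also [A]. That is the simplest proof I know, although I could not search the literature. It uses the construction of the canonical topology in [I, II], the theory of field topologies of finite weight, and a decomposition theorem for those topologies.

### What is new

The theorem is Johnson's, and the contribution here is the proof. It covers all finite ranks and all characteristics, and **uses no result of [I–VI]**, not even the existence of the canonical topology. There are four simplifications.

1. A finite NIP argument (Lemma 3) constructs the topology and later supplies inverses and square roots. It needs neither the theory of heavy sets nor definability of rank.
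2. The same argument, applied to a second rank, shows that the topology is Hausdorff.
3. One maximality argument (Proposition 7) gives local boundedness, continuity of multiplication and definability together. It needs no magic subfields or inflators.
4. A short density lemma (Lemma 11) and one explicit polynomial replace the structure theory previously used for uniqueness.

Several ideas come from Johnson's papers: infinitesimals, splitting sets by translates, maximal independent families of subgroups, the property in Lemma 8, interpolating a definable set by compactness, and using square roots to exclude independent valuations. Lemma 11 has a rank 2 precursor in [IV, §5]. Lemma 6 is a standard argument, as in [CKS], and Lemma 9 imitates the Steinhaus–Pettis theorem.

I do not reprove the other results of [IV], such as its counterexample and its differential description of the topology. They are not needed here.

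### Quoted facts

I use basic model theory, including that finite dp-rank implies NIP and that instability is witnessed by a formula $\varphi(x,\bar y)$ with $x$ a single variable. The other inputs are these.

- **(F1)** Dp-rank is subadditive: $\operatorname{dp}(ab/A)\le \operatorname{dp}(a/A)+\operatorname{dp}(b/Aa)$ [KOU; Si, Chapter 4].
- **(F2)** In an NIP theory, a group $G$ type-definable over $A$ has a smallest type-definable subgroup $G^{00}$ of bounded index, and $G^{00}$ is type-definable over $A$ [Sh].
- **(F3)** Textbook valuation theory [EP, PZ]:
  - The integral closure of a subring of a field is the intersection of the valuation rings containing it. If the subring is not a field, one of these is non-trivial.
  - Non-trivial valuation rings induce V-topologies, and comparable ones induce the same topology. Every V-topology has a bounded neighbourhood of $0$.
  - *Weak approximation.* For finitely many pairwise incomparable valuation rings $(O_i,\mathfrak m_i)$, the map $\bigcap O_i\to\prod O_i/\mathfrak m_i$ is onto.
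  - *Approximation.* Non-empty open sets, one from each of finitely many distinct topologies induced by non-trivial valuations, have a common point.

## 1. Two ranks

Work in a monster model $\mathbb K\succ K$. "Type-definable" and "invariant" mean over some small set. A *model* is a small $\aleph_1$-saturated $M$ with $K\preceq M\prec\mathbb K$.

A *dp-pattern* of depth $m$ in a type-definable set $X$ consists of formulas $\varphi_1,\dots,\varphi_m$, rows of parameters $(b_{ij})_{j\in\mathbb Q}$, and points $a_\eta\in X$ for $\eta\in\mathbb Q^m$, such that
$$\varphi_i(a_\eta,b_{ij})\iff j=\eta_i .$$
An *op-pattern* is defined in the same way, with $j\le\eta_i$ on the right. By compactness, any infinite linear order can replace $\mathbb Q$.

The greatest depths of such patterns are the dp-rank $\operatorname{dp}(X)$ and the op-dimension $\operatorname{op}(X)$ of Guingona and Hill [GH]. The formulas $\varphi_i(x,b_{ij})\wedge\neg\varphi_i(x,b_{i,j+1})$, for $j\in\mathbb Z$, show that $\operatorname{op}\le\operatorname{dp}$. Instability gives $\operatorname{op}(\mathbb K)\ge1$.

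The next lemma is known. I include a proof for completeness.

**Lemma 1.** *Let $\operatorname{rk}$ be $\operatorname{dp}$ or $\operatorname{op}$, and let $X,Y$ be non-empty and type-definable over $A$.*

1. *Definable injections preserve rank, and $\operatorname{rk}(X\times Y)\ge\operatorname{rk}X+\operatorname{rk}Y$.*
2. $\operatorname{rk}X=\max_{a\in X}\operatorname{rk}(a/A)$.
3. $\operatorname{rk}(ab/A)\le\operatorname{rk}(a/A)+\operatorname{rk}(b/Aa)$.

*Proof.* For (1), transport or juxtapose patterns. For (2), use Ramsey's theorem and compactness to make the rows mutually indiscernible over $A$. The points $a_\eta$ can then be chosen conjugate over $A$. For dp-rank, (3) is (F1).

It remains to prove (3) for op. Say that $c$ *cuts* a row $(b_j)_{j\in\mathbb Q\setminus\{0\}}$ over $C$ if some formula over $C$ satisfies $\varphi(c,b_j)\iff j<0$. As in (2), $\operatorname{op}(c/C)\ge m$ if and only if $c$ cuts $m$ mutually $C$-indiscernible rows over $C$.

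Suppose $ab$ cuts $m$ such rows over $A$. By Ramsey and compactness, we may also assume that the $2m$ half-rows are mutually indiscernible over $Aab$. Call a row *good* if it is indiscernible over $Aa$ together with all the other rows. If $l$ rows are good, then $\operatorname{op}(b/Aa)\ge l$.

For each remaining row, some formula over $Aa$ and the other rows has non-constant truth value on increasing tuples from that row. This value depends only on the number of negative indices. Fixing all but one entry suitably, we get a formula whose truth value, for indices near $0$, changes exactly at $0$.

Add to $A$ the finitely many row entries used as parameters. Shrink the rows to a punctured interval around $0$ avoiding those entries. The $m-l$ remaining rows are now mutually indiscernible over the enlarged set, and $a$ cuts them. Hence $\operatorname{op}(a/A)\ge m-l$. ∎

## 2. Infinitesimals

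Fix either rank, and put $d=\operatorname{rk}\mathbb K\ge1$. An invariant subset of $\mathbb K$ is *wide* if it contains a type-definable set of rank $d$, and *thin* otherwise. Write $X\subseteq^*Y$ if $X\setminus Y$ is thin.

By Lemma 1(2), an $A$-invariant set is wide exactly when it contains a point of rank $d$ over $A$. So a small union of thin sets is thin.

Wideness is preserved by definable injections and by automorphisms. The latter fact and saturation give:

$(*)$ If some wide definable set has a given first-order property with parameters in a model $M$, then so does some wide $M$-definable set.

**Lemma 2.** *If $X$ and $Y$ are wide, then $\{t:(X+t)\cap Y\text{ is wide}\}$ is wide.*

*Proof.* We may assume $X,Y$ are type-definable over $A$. Choose $(x,y)\in X\times Y$ of rank at least $2d$ over $A$, and put $t=y-x$. Then
$$2d\le\operatorname{rk}(t/A)+\operatorname{rk}(y/At),$$
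so both terms equal $d$. Since $y\in(X+t)\cap Y$, the lemma follows. ∎

In particular, finitely many wide sets always have translates with wide intersection.

**Lemma 3.** *For every wide definable $D$ there are a wide definable $X$ and a wide type-definable $Z$ such that*
$$X+u\subseteq^*D\qquad\text{for all }u\in Z-Z.$$

*Proof.* By NIP there is a greatest $k\ge0$ for which some $k$ translates of $D$ cut $D$ into $2^k$ wide cells $X_s$. Choose a wide $Y$ that has a translate inside each cell. By Lemma 2, the set of $t$ with $(Y+t)\cap Y$ wide is itself wide.

For each such $t$, all the sets $X_s\cap(D-t)$ are wide. By maximality of $k$, some $X_s\setminus(D-t)$ is thin. There are finitely many cells, so for one cell $D'$ the invariant set
$$T=\{t:D'+t\subseteq^*D\}$$
is wide.

Repeat the argument with $D'$ in place of $D$. This gives a wide definable $D''$ and a wide $T'$ with $D''+t'\subseteq^*D'$ for all $t'\in T'$. Choose $c$ and a wide type-definable $Z\subseteq T\cap(c-T')$. For $z,z'\in Z$,
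$$D''+(c-z')+z\ \subseteq^*\ D'+z\ \subseteq^*\ D.$$
Take $X=D''+c$. ∎

Call $X-X$ a *basic set* when $X$ is wide and definable. Dilates of basic sets are basic. For a model $M$, let $J_M$ be the intersection of the sets $X-X$ with $X$ wide and $M$-definable.

**Proposition 4.** *The basic sets form a neighbourhood basis at $0$ for a group topology on $(\mathbb K,+)$. The set $J_M$ is a non-zero $M$-linear subspace of $\mathbb K$, and it lies in every wide additive subgroup type-definable over $M$.*

*Proof.* The basic sets are downward directed by Lemma 2.

Let $D,X,Z$ be as in Lemma 3. For $u,v\in Z-Z$, some $x\in X$ has both $x+u$ and $x+v$ in $D$. Thus
$$(Z-Z)-(Z-Z)\subseteq D-D.$$
By compactness this remains true for some definable superset of $Z$. So we have a group topology.

By $(*)$, both arguments also work with $M$-definable sets. Hence the intersection defining $J_M$ is directed, and $J_M$ is a group. It is stable under $M^\times$. It is non-zero by compactness, because basic sets are infinite.

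Finally, let $G$ be a wide subgroup type-definable over $M$. By compactness, $G=G-G$ is the intersection of the sets $X-X$ with $X\supseteq G$ definable over $M$. So $J_M\subseteq G$. ∎

**From now on the rank is dp-rank**, and $\tau$ is the resulting topology on $\mathbb K$. We use the op-version $J_M^{\rm op}$ just once, in the next proof.

**Lemma 5.** *Every non-zero type-definable $M$-linear subspace of $\mathbb K$ is wide. Moreover, $1\notin J_M$ and $J_M=J_M^{00}$.*

*Proof.* Such a subspace has a dilate containing $M$. By saturation, $M$ contains the points of a dp-pattern of depth $n$. This proves the first claim. Applying it to $J_M^{\rm op}$, we get $J_M\subseteq J_M^{\rm op}$ from Proposition 4.

Take an op-pattern of maximal depth in $\mathbb K$, and let $D=\varphi_1(\mathbb K,b_{1,0})$. Restricting the first row to positive or to negative indices shows that $D$ and its complement are both op-wide. By Lemma 2, $X=(D+t)\setminus D$ is op-wide for some $t$, necessarily non-zero. Then $t\notin X-X$. Rescaling and using $(*)$ gives $1\notin J^{\rm op}_M$, so $1\notin J_M$.

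Boundedly many cosets of $J_M^{00}$ cover the wide set $J_M$. So $J_M^{00}$ is wide, and it contains $J_M$ by (F2) and Proposition 4. ∎

Thus $\tau$ is Hausdorff and non-discrete. We also obtain:

$(**)$ If $H$ is a type-definable additive group and $xJ_M\not\subseteq H$, then there are a definable $U\supseteq H$ and $g_0,g_1,\ldots\in xJ_M$ with $g_k-g_l\notin U$ for all $k\ne l$.

Indeed, $H\cap xJ_M$ has unbounded index in $xJ_M$ by Lemma 5. Write $H$ as a small intersection of symmetric definable sets. Colour each pair of coset representatives by one of these sets that omits their difference, and apply the Erdős–Rado theorem.

## 3. The topology is definable

An *$r$-system* consists of wide type-definable additive groups $H_1,\dots,H_r$, definable sets $U_i\supseteq H_i$, and elements $g_{ik}$ for $k\in\mathbb N$, such that
$$g_{ik}\in H_j\quad(j\ne i),\qquad\qquad g_{ik}-g_{il}\notin U_i\quad(k\ne l).$$
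Given a system, compactness provides definable sets $W_i\supseteq H_i$ with $W_i+H_i\subseteq U_i$.

**Lemma 6.** *Every $r$-system has $r\le n$.*

*Proof.* Put $a_\eta=\sum_i g_{i,\eta_i}$. Modulo $H_i$, the element $a_\eta-g_{ik}$ equals $g_{i,\eta_i}-g_{ik}$. Hence $a_\eta-g_{ik}\in W_i$ if and only if $k=\eta_i$. This is a dp-pattern of depth $r$. ∎

**Proposition 7.** *The topology $\tau$ is a ring topology. There is a wide $K$-definable $X$ such that the dilates of $B=X-X$ form a neighbourhood basis at $0$.*

*Proof.* Take an $r$-system with $r$ maximal, and put $W=\bigcap W_i$. Let $M$ be a model containing the $g_{ik}$ and all parameters involved. By Proposition 4, $J_M\subseteq\bigcap H_i\subseteq W$.

For any model $N\supseteq M$, any non-zero $\varepsilon\in J_N$ and any $x\in\mathbb K$, we claim that
$$xJ_M\subseteq W\quad\Longrightarrow\quad \varepsilon xJ_M\subseteq J_N. \tag{1}$$
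Suppose not, and consider the groups
$$H_1+xJ_M,\quad\dots,\quad H_r+xJ_M,\quad \varepsilon^{-1}J_N .$$
The first $r$ still lie in the respective sets $U_i$. The last contains $M$, hence every $g_{ik}$. It does not contain $xJ_M$, so $(**)$ supplies a set $U_{r+1}$ and a new row $g_{r+1,k}\in xJ_M$. This is an $(r+1)$-system, a contradiction.

Taking $x=1$ and $N=M$ in (1) gives $J_MJ_M\subseteq J_M\subseteq W$. By compactness there is a basic set $C\supseteq J_M$ with $C\cdot C\subseteq W$. So (1) applies to every $x\in C$. Since $\varepsilon\in J_N\subseteq J_M$, it gives
$$\varepsilon^2C\subseteq J_N .$$
Every basic set contains some such $J_N$. Therefore the dilates of $C$ form a neighbourhood basis at $0$.

With $N=M$ and $a=\varepsilon^2$, we also get $(aC)(aC)\subseteq J_MJ_M\subseteq C$. So multiplication is continuous at $(0,0)$. Multiplication by each constant is continuous as well, so $\tau$ is a ring topology.

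Write $C=\psi(\mathbb K,c)$. Consider the tuples $c'$ for which the dilates of $\psi(\mathbb K,c')$ form a neighbourhood basis at $0$ for $\tau$. They form a $c$-definable set. This set is automorphism-invariant because $\tau$ is, so it is $\emptyset$-definable and contains some $c'$ from $K$. Then $X=\psi(\mathbb K,c')$ is a bounded neighbourhood of $0$. It is therefore wide, and $B=X-X$ is as required. ∎

We use the following standard construction twice. Let $C$ be an $M$-definable bounded neighbourhood of $0$ in a ring topology on $\mathbb K$. By elementarity:

- $\bigcup_{a\in M^\times}aC$ is the union of all $M$-definable bounded sets;
- $\bigcap_{a\in M^\times}aC$ is the intersection of all $M$-definable neighbourhoods of $0$.

Finite sets are bounded, as are sums and products of bounded sets. So the union is a ring containing $M$, and the intersection is a proper ideal of it. By saturation this ideal contains a dilate of $C$, so it is open and non-zero.

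For $C=B$, the ideal is $J_M$. Call the ring $R_M$.

**Lemma 8.** *Among any $x_0,\dots,x_n\in\mathbb K$, one is an $R_M$-linear combination of the others.*

*Proof.* Fix a non-zero $\varepsilon\in J_M$. Given non-zero $x_0,\dots,x_n$, put $H_i=\sum_{j\ne i}x_jJ_M$. If $x_iJ_M\not\subseteq H_i$ for every $i$, then $(**)$ produces an $(n+1)$-system, contrary to Lemma 6. So $\varepsilon x_i\in H_i$ for some $i$.

Thus $c=\varepsilon^{-1}$ satisfies
$$\forall x_0,\dots,x_n\ \ \bigvee_i\ x_i\in\sum_{j\ne i}cBx_j ,$$
the case where some $x_i=0$ being trivial. By elementarity, some $c\in M^\times$ satisfies this too. ∎

## 4. Inverses and square roots

**Lemma 9.** *If $Y\subseteq\mathbb K^\times$ is wide and type-definable over $M$, then $1+J_M\subseteq YY^{-1}$.*

*Proof.* By compactness, it suffices to show that $DD^{-1}$ is a neighbourhood of $1$ for every wide definable $D\subseteq\mathbb K^\times$.

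Take $X,Z$ from Lemma 3, and a model $N$ over which $Z$ is type-definable. By compactness $J_N\subseteq Z-Z$. By Lemma 2, some coset $P=a+J_N$ has wide intersection with $X$.

We claim that $P\subseteq^*D$. Otherwise, Lemma 2 gives $u$ such that $(X\cap P)+u$ has wide intersection with $P\setminus D$. Then $u\in J_N$, which contradicts $X+u\subseteq^*D$.

The set $P$ is open. For $y$ close to $1$, the open set $P\cap yP$ contains $ya$, so it is wide. Removing the thin sets $P\setminus D$ and $y(P\setminus D)$ leaves a point of $D\cap yD$. Hence $y\in DD^{-1}$. ∎

**Proposition 10.** *The topology $\tau$ is a field topology. For every model $M$ and every $f\in\mathbb K$,*
$$f(1-f)\in J_M\quad\Longrightarrow\quad f\in J_M\ \text{ or }\ 1-f\in J_M .$$

*Proof.* Write $J=J_M$. By Lemma 2 and $(*)$, the set
$$D=\{x\in B\setminus\{0\}:x^{-1}\in c+B\}$$
is wide for some $c\in M$. It consists of units of $R_M$, so $1+J\subseteq R_M^\times$ by Lemma 9. As $J$ is an ideal, $1+J$ is a multiplicative group. This holds for every $M$, so compactness gives continuity of inversion at $1$, and hence everywhere.

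Suppose $\operatorname{char}K\ne2$. Squaring is injective on $1+J$, since $2\notin J$. Its image is therefore a wide multiplicative group, type-definable over $M$, and it contains $1+J$ by Lemma 9. If $f(1-f)\in J$, then
$$(1-2f)^2=1-4f(1-f)\in1+J.$$
Hence $1-2f\in\pm(1+J)$, as required.

In characteristic $2$, the map $u\mapsto u(1-u)$ is additive, and it is injective on $J$. So the image of $J$ contains $J$, by Proposition 4. Thus $f(1-f)=u(1-u)$ for some $u\in J$, and $f\in\{u,1-u\}$. ∎

**Proof of Theorem (a).** By elementarity, the sets $aB(K)$ with $a\in K^\times$ form a neighbourhood basis at $0$ for a field topology on $K$. Each has the form $X-X$ with $X\subseteq K$ definable of dp-rank $n$. Conversely, every such $X-X$ contains one of them, by Proposition 7 and elementarity. ∎

## 5. The V-topology

Fix any model $M$. Put $R=R_M$, and let $S$ be the integral closure of $R$ in $\mathbb K$.

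Every non-zero $R$-submodule of $\mathbb K$ is a $\tau$-neighbourhood of $0$, so finitely many of them have non-zero intersection. In particular, every finite subset of $\mathbb K$ lies in a dilate of $R$.

There cannot be $n+1$ pairwise incomparable valuation rings $(O_i,\mathfrak m_i)$ containing $R$. Otherwise weak approximation would give $x_i\notin\mathfrak m_i$ with $x_i\in\mathfrak m_j$ for all $j\ne i$, contrary to Lemma 8.

By Zorn's lemma, every valuation ring containing $R$ contains a minimal such ring. Listing the minimal ones, we get
$$S=O_1\cap\dots\cap O_m,\qquad 1\le m\le n .$$
The $O_i$ are non-trivial because $R$ is not a field.

**Lemma 11.** *There is $c\ne0$ such that $S\subseteq cR+tS$ for every $t\ne0$.*

*Proof.* Suppose not. After rescaling, for all $s,c\ne0$ there is $t\ne0$ with $sS\not\subseteq cR+tS$. We may take $t\in sS$, by replacing it with a non-zero element of $tS\cap sS$.

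Start with $t_0=1$. For $k=0,\dots,n$, choose $c_k\ne0$ with $x_0,\dots,x_{k-1}\in c_kR$, and then choose
$$0\ne t_{k+1}\in t_kS,\qquad x_k\in t_kS\setminus(c_kR+t_{k+1}S).$$
The $R$-module $c_kR+t_{k+1}S$ contains every $x_j$ except $x_k$. This contradicts Lemma 8. ∎

**Proposition 12.** *All non-trivial valuation rings containing $R$ induce the same topology.*

*Proof.* It suffices to treat $O_1,\dots,O_m$. Suppose that $O_1$ and $O_2$ induce different topologies. We construct an element that violates Proposition 10.

Take $c$ from Lemma 11, a non-zero $w\in\mathfrak m_1\cap\mathfrak m_2$, and a model $N\supseteq M\cup\{c,w\}$. Then $cR\subseteq R_N$ and $J_N\subseteq J_M\subseteq R$. Also
$$J_N=wJ_N\subseteq\mathfrak m_1\cap\mathfrak m_2. \tag{2}$$

Fix a non-zero $t\in J_N$. By approximation there is $e$ such that

- $e\in tO_i$ whenever $O_i$ induces the same topology as $O_1$;
- $1-e\in tO_i$ for all other $i$.

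These conditions force $e\in S$, and they are preserved by adding an element of $tS$. By Lemma 11 we may therefore take $e\in cR\subseteq R_N$.

The element $y=e(1-e)$ lies in both $R_N$ and $tS$. Take a monic equation for $y/t$ over $R$, of degree $k$ say, and multiply it by $t^k$. This gives
$$y^k\in Rty^{k-1}+\dots+Rt^k\subseteq tR_N\subseteq J_N .$$

Now put
$$f=\bigl(1-(1-e)^k\bigr)^k .$$
In the subring generated by $e$, the element $f$ is divisible by $e^k$, and $1-f$ is divisible by $(1-e)^k$. Hence $f(1-f)\in y^kR_N\subseteq J_N$. By Proposition 10 and (2), one of $f$ and $1-f$ lies in $\mathfrak m_1\cap\mathfrak m_2$.

But $e\in\mathfrak m_1$ and $1-e\in\mathfrak m_2$, so $f\in\mathfrak m_1$ and $1-f\in\mathfrak m_2$. Then $1$ lies in $\mathfrak m_1$ or in $\mathfrak m_2$, a contradiction. ∎

**Proof of Theorem (b).** For a definable family, being a basis of a V-topology is a first-order condition on the parameters. So is equality of the topologies given by two definable families. It therefore suffices to prove (b) for $\mathbb K$.

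*Existence.* Let $\sigma$ be the common topology of the $O_i$. The ring $R$ is a small union of definable sets, hence so is $S$. Therefore
$$P=\{0\}\cup\{x\ne0:x^{-1}\notin S\}=\mathfrak m_1\cup\dots\cup\mathfrak m_m$$
is type-definable.

Both $P$ and $S$ are bounded $\sigma$-neighbourhoods of $0$. Choose $a\ne0$ with $aP\subseteq S$. By compactness there is a definable $C$ with $aP\subseteq C\subseteq S$. Its dilates form a neighbourhood basis at $0$ for $\sigma$, so $\sigma$ is a definable V-topology.

*Uniqueness.* Given two definable V-topologies, choose the model $M$ so that both are defined over it. By Proposition 12, it suffices to show that each is induced by a non-trivial valuation ring containing $R_M$.

Let $C$ be an $M$-definable bounded neighbourhood of $0$ in one of them. As in §3, form the ring and its non-zero proper ideal
$$O=\bigcup_{a\in M^\times}aC,\qquad \mu=\bigcap_{a\in M^\times}aC .$$
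The set $(\mathbb K\setminus C)^{-1}$ is bounded and $M$-definable, so it lies in $O$. Thus $O$ is a non-trivial valuation ring. It induces the given topology, because $\varepsilon O\subseteq C\subseteq O$ for any non-zero $\varepsilon\in\mu$.

By Lemma 5, $\mu$ is wide, hence so is $C$. The basic set $C-C\subseteq O$ therefore contains $aB$ for some $a\in M^\times$. It follows that $R_M\subseteq O$. ∎
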